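\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Xbar}{{\overline{X}}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\scrK}{\mathscr{K}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
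\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\N}{N}
\newcommand{\defi}[1]{\textsf{#1}}

\title[Zero-cycles on Kummer varieties via total ramification]{Rational points and zero-cycles on Kummer varieties via total ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a geometrically Kummer variety over a number field $k$. Balestrieri and Newton proved that if the $d$-primary Brauer--Manin obstruction governs the rational points of $X$ over finite extensions of $k$, then it also governs the 0-cycles on $X$ of degree coprime to $d$. We give a short proof, by passing to an extension that is totally ramified at one place of good reduction. The proof uses neither the fibration method nor any finiteness theorem for Brauer groups. It applies to 0-cycles of every degree on any smooth, projective, geometrically integral variety whose geometric Picard group has no $d$-torsion.
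\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and let $X$ be a smooth, projective, geometrically integral $k$-variety. Manin \cite{Manin} used the Brauer group $\Br X$ to obstruct local-global principles on $X$. For rational points, his obstruction does not explain every failure of the Hasse principle. For 0-cycles, it is conjectured to do so (see \cite{Wittenberg} for an account of the conjectures of Colliot-Th\'el\`ene, Sansuc, Kato and Saito). Liang \cite{Liang} linked the two problems: for geometrically rationally connected varieties, he deduced sufficiency of the obstruction for 0-cycles over $k$ from its sufficiency for rational points over finite extensions of $k$. Balestrieri and Newton obtained the following counterpart for the family $\scrK_{k,g}$ of geometrically Kummer varieties of dimension $g$.

\begin{theorem}[{\cite[Theorem 5.6]{BN}}]\label{thm:BN}
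Let $X\in\scrK_{k,g}$, and let $d\in\Z_{>0}$ and $\delta\in\Z$ be coprime. Choose a finite extension $F/k$ whose absolute Galois group fixes $\Br\Xbar[d]$ pointwise, and a finite Galois extension $k'/k$ with $\Pic X_{k'}=\Pic\Xbar$. Assume that the $d$-primary Brauer--Manin obstruction to the Hasse principle (respectively, to weak approximation) is the only one for rational points on $X_l$ whenever $l/k$ is finite, of degree coprime to $d$, and linearly disjoint from $Fk'/k$. Then the same is true for 0-cycles of degree $\delta$ on $X$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:BN}. With no extra work, the argument gives the following statement.

\begin{theorem}\label{thm:main}
Let $d\in\Z_{>0}$ and let $X$ be a smooth, projective, geometrically integral variety over $k$ with $(\Pic\Xbar)[d]=0$. Fix $\delta\in\Z$, $N\in\Z_{>0}$ and a finite extension $L/k$. Assume that the $d$-primary Brauer--Manin obstruction to the Hasse principle (respectively, to weak approximation) is the only one for rational points on $X_l$ whenever $l/k$ is finite, of degree congruent to $\delta$ modulo $N$, and linearly disjoint from $L/k$. Then the same is true for 0-cycles of degree $\delta$ on $X$.
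\end{theorem}

Theorem~\ref{thm:BN} is the case $X\in\scrK_{k,g}$, $N=d$, $L=Fk'$. As in \cite{BN}, a theorem of Creutz and Viray \cite{CV} yields a cleaner statement when $X$ is a Kummer variety over $k$ itself.

\begin{cor}\label{cor:Kummer}
Let $X$ be a Kummer variety over $k$. Assume that, over every finite extension of $k$, the Brauer--Manin obstruction to the Hasse principle is the only one for rational points on $X$. Then the $2$-primary Brauer--Manin obstruction to the Hasse principle is the only one for 0-cycles of any given degree on $X$.
\end{cor}

The general plan, here as in \cite{BN}, is Liang's. One converts a family of local 0-cycles into an adelic point over some extension $l/k$, and one has to ensure that no new Brauer classes appear over $l$. In \cite{BN}, the algebraic and transcendental classes are handled separately. The latter require the comparison of $\Br\Xbar$ with the Brauer group of an abelian variety, an analysis of Galois images in $\mathrm{GL}_m(\Z/p^n\Z)$, and a corestriction argument. The field $l$ is then found by applying the fibration method to $X\times\PP^1\to\PP^1$. That step uses the finiteness of $(\Br X/\Br_0X)\{d\}$, due to Skorobogatov and Zarhin \cite{SZ}, which rests on theorems of Faltings.

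Our key observation is that it suffices to make $l/k$ totally ramified at one good place. Inertia at that place acts trivially on $\HH^2(\Xbar,\mu_{d^\infty})$, so this module has the same Galois invariants over $l$ as over $k$. The Leray spectral sequence then shows that, up to constants, all of $\Br X_l\{d\}$ comes from a fixed integral model of $X$ over a ring of $S$-integers of $k$ (Proposition~\ref{prop:key}). This one statement replaces Sections 3 and 4 of \cite{BN}. It also confines the Brauer--Manin pairing to the places in $S$. At those places we make the local 0-cycles effective up to rational equivalence, which preserves the pairing with all Brauer classes at once, so no finiteness theorem is needed. The field $l$ is then given directly by Krasner's lemma.

\begin{remark}
The closest other results are as follows. Ieronymou treated K3 surfaces in \cite{Ier1}, and products are considered in \cite{BN2}. For the Hasse principle, \cite[Theorem 1.1]{Ier2} covers varieties with $\Pic\Xbar$ torsion-free and with $\Br X/\Br_0X$ and $(\Br\Xbar)^{\Gamma_k}$ finite. It removes the coprimality condition under the Tate conjecture for divisors, and thereby removes the restriction to odd degrees in \cite[Corollary 1.2]{BN} (with the conclusion stated for the full Brauer group). Its proof uses the fibration method and a uniform bound of Cadoret and Charles. More recently, Balestrieri \cite[Lemma 2.4 and Proposition 3.2]{Bal} has compared primary parts of Brauer groups over extensions, and passed from 0-cycles to adelic points, assuming only that $\Br X/\Br_0X$ is finite. To our knowledge, Theorem~\ref{thm:main} is new in requiring no such finiteness. The case $l=k$ of Proposition~\ref{prop:key} is a variant of the good reduction results of Colliot-Th\'el\`ene and Skorobogatov \cite{CTS}, and forcing linear disjointness by ramification is a classical device.
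\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:Kummer} records the one property of Kummer varieties that we use. Section~\ref{sec:control} contains the key proposition on Brauer groups. In Section~\ref{sec:cycles}, we prove Theorem~\ref{thm:main} and deduce Theorem~\ref{thm:BN} and Corollary~\ref{cor:Kummer}.

\subsection{Notation and terminology}
The letter $k$ always denotes a number field, $\Omega_k$ its set of places, and $\kbar$ a fixed algebraic closure. Finite extensions $l/k$ are embedded in $\kbar$, and $\Gamma_l:=\Gal(\kbar/l)$. We write $X_K$ for the base change of $X$ to a field $K$, and $\Xbar:=X_\kbar$. For an abelian group $B$, we write $B[d]$ for its $d$-torsion and put $B\{d\}:=\bigcup_r B[d^r]$. All cohomology is \'etale, $\Br Y:=\HH^2(Y,\G_m)$, and $\Br_0X_l$ is the image of $\Br l$ in $\Br X_l$. The Chow group of 0-cycles is denoted by $\CH_0$. If $K'/K$ is a finite extension of fields containing $k$, then $\N_{K'/K}$ is the push-forward of 0-cycles along $X_{K'}\to X_K$. It respects rational equivalence and sends a point of $X(K')$ to a 0-cycle of degree $[K':K]$.

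\section{Kummer varieties}\label{sec:Kummer}

\begin{defn}
Let $V\to A$ be a $2$-covering of an abelian variety over a field of characteristic $0$. The involution $[-1]$ of $A$ induces an involution on the blow-up of $V$ along the fibre over the origin. The quotient by this involution is called a \defi{Kummer variety}. The family $\scrK_{k,g}$ consists of those $g$-dimensional smooth, projective, geometrically integral $k$-varieties $X$ for which $\Xbar$ is a Kummer variety.
\end{defn}

\begin{remark}\label{rem:Pic}
If $X\in\scrK_{k,g}$, then $\Pic\Xbar$ is torsion-free. For $g\geq2$ this is \cite[Proposition 2.3 and Corollary 2.4]{SZ}, and for $g=1$ we have $\Xbar\cong\PP^1_\kbar$.
\end{remark}

\section{Controlling the Brauer group over totally ramified extensions}\label{sec:control}

Let $X$ and $d$ be as in Theorem~\ref{thm:main}. Let $S\subset\Omega_k$ be a finite set containing the archimedean places, the places dividing $d$, and at least one finite place. Put $U:=\Spec\calO_{k,S}$, and assume that $S$ is large enough for $X$ to have a smooth projective model $\pi:\calX\to U$. We use two textbook results.
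\begin{itemize}
\item \emph{Smooth and proper base change} \cite[VI.2.5 and VI.4.2]{MilneEC}: each $R^q\pi_*\mu_{d^r}$ is a finite locally constant sheaf on $U$, with stalk $\HH^q(\Xbar,\mu_{d^r})$ at $\Spec\kbar$.
\item \emph{Class field theory} \cite[II.2.1 and II.2.2(a)]{MilneADT}: since $S$ contains a finite place, we have $\HH^3(U,\G_m)=0$.
\end{itemize}

\begin{prop}\label{prop:key}
Let $l/k$ be a finite extension which is totally ramified at some place $v_0\notin S$. Then every element of $\Br X_l\{d\}$ is the sum of an element of $\Br_0X_l$ and the pull-back of an element of $\Br\calX\{d\}$.
\end{prop}

\begin{proof}
Put $\mu:=\varinjlim_r\mu_{d^r}$ and $M:=\HH^2(\Xbar,\mu)$. On a noetherian scheme $Y$ on which $d$ is invertible, the direct limit of the Kummer sequences gives exact sequences
\begin{equation}\label{eq:Kummer}
0\to \HH^{i-1}(Y,\G_m)\otimes(\Z[1/d]/\Z)\to \HH^i(Y,\mu)\to \HH^i(Y,\G_m)\{d\}\to0.
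\end{equation}
The left-hand term vanishes if $\HH^{i-1}(Y,\G_m)$ is divisible or torsion. As $\kbar^\times$ is divisible and $(\Pic\Xbar)[d]=0$, we get $\HH^1(\Xbar,\mu)=0$. As $\Br U\subset\Br k$ is torsion and $\HH^3(U,\G_m)=0$, we get $\HH^3(U,\mu)=0$.

\medskip
\noindent\emph{Step 1: $M^{\Gamma_l}=M^{\Gamma_k}$.}
Let $I\subset\Gamma_k$ be an inertia group at $v_0$. It acts trivially on $M$, because the sheaves $R^2\pi_*\mu_{d^r}$ are locally constant on $U$. It acts transitively on $\Gamma_k/\Gamma_l$, because $l/k$ is totally ramified at $v_0$. Hence $\Gamma_k=I\,\Gamma_l$, and the claim follows.

\medskip
\noindent\emph{Step 2: The pull-back map $\HH^2(\calX,\mu)\to M^{\Gamma_k}$ is surjective.}
Base change gives $\pi_*\mu=\mu$, $R^1\pi_*\mu=0$ and $\HH^0(U,R^2\pi_*\mu)=M^{\Gamma_k}$. In the Leray spectral sequence
\[E_2^{p,q}=\HH^p(U,R^q\pi_*\mu)\Rightarrow\HH^{p+q}(\calX,\mu),\]
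we therefore have $E_2^{2,1}=0$ and $E_2^{3,0}=\HH^3(U,\mu)=0$. So all differentials vanish on $E_2^{0,2}=M^{\Gamma_k}$, as claimed.

\medskip
\noindent\emph{Step 3: Conclusion.}
Let $\beta\in\Br X_l\{d\}$, and use \eqref{eq:Kummer} to lift it to $b\in\HH^2(X_l,\mu)$. The image of $b$ in $M$ is fixed by $\Gamma_l$. By Steps 1 and 2, it is also the image of some $a\in\HH^2(\calX,\mu)$. Since $\HH^1(\Xbar,\mu)=0$, the Hochschild--Serre spectral sequence for $X_l$ gives an exact sequence
\[\HH^2(l,\mu)\to\HH^2(X_l,\mu)\to M.\]
Thus $b-a|_{X_l}$ comes from $\HH^2(l,\mu)$. If $\alpha\in\Br\calX\{d\}$ is the image of $a$, then $\beta-\alpha|_{X_l}\in\Br_0X_l$.
\end{proof}

\section{From rational points to 0-cycles}\label{sec:cycles}

Let $X$ be a smooth, projective, geometrically integral variety of dimension $g$ over $k$. For $v\in\Omega_k$, a 0-cycle $z=\sum_Q n_QQ$ on $X_{k_v}$ and a class $\alpha\in\Br X$, put
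\[\langle z,\alpha\rangle_v:=\sum_Q n_Q\inv_{k_v(Q)}\alpha(Q)\in\Q/\Z.\]
This is the usual local pairing, since corestriction preserves local invariants. It depends only on the class of $z$ in $\CH_0(X_{k_v})$ (see \cite[\S1.1]{Wittenberg}). A family $(z_v)_{v\in\Omega_k}$ is \defi{orthogonal} to $\alpha$ if $\sum_v\langle z_v,\alpha\rangle_v=0$. By global reciprocity, a 0-cycle defined over $k$ is orthogonal to $\Br X$, and every adelic point is orthogonal to $\Br_0X$.

\begin{defn}[cf.\ \cite{Liang}, \cite{BN}]
The $d$-primary Brauer--Manin obstruction to the Hasse principle is \defi{the only one for rational points on $X_l$} if $X(\A_l)^{\Br X_l\{d\}}\neq\emptyset$ implies $X(l)\neq\emptyset$. For weak approximation, one asks that $X(l)$ be dense in $X(\A_l)^{\Br X_l\{d\}}$.

The $d$-primary Brauer--Manin obstruction to the Hasse principle is \defi{the only one for 0-cycles of degree $\delta$ on $X$} if, given a family $(z_v)_v$ of local 0-cycles of degree $\delta$ orthogonal to $\Br X\{d\}$, there is a 0-cycle $z$ of degree $\delta$ on $X$. For weak approximation, one asks that, given also $n\in\Z_{>0}$ and a finite set $S\subset\Omega_k$, the cycle $z$ can be chosen to agree with $z_v$ in $\CH_0(X_{k_v})/n$ for all $v\in S$.
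\end{defn}

The next two lemmas are standard, and we include their proofs.

\begin{lemma}\label{lem:effective}
There is a 0-cycle $h$ of positive degree on $X$ with the following property. For every field extension $K/k$ and every 0-cycle $z$ on $X_K$, the cycle $z+mh$ is rationally equivalent on $X_K$ to an effective 0-cycle for all sufficiently large $m$.
\end{lemma}

\begin{proof}
Noether normalisation gives a finite surjective morphism $f:X\to\PP^g_k$, which is flat because $X$ is smooth. Let $h:=f^*(o)$ for some $o\in\PP^g(k)$. Write $z=z^+-z^-$ with $z^\pm$ effective. The cycle $f^*f_*z^--z^-$ is effective, since every closed point lies in the fibre over its image. Moreover, $f_*z^-\sim(\deg z^-)\,o$ on $\PP^g_K$, so $f^*f_*z^-\sim(\deg z^-)\,h$ by flat pull-back. Hence
\[z+mh\sim z^++(f^*f_*z^--z^-)+(m-\deg z^-)\,h,\]
and the right-hand side is effective for $m\geq\deg z^-$.
\end{proof}

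\begin{lemma}\label{lem:Krasner}
Let $T\subset\Omega_k$ be finite and let $\Delta\in\Z_{>0}$. For each $v\in T$, let $E_v$ be an \'etale $k_v$-algebra of degree $\Delta$. Then there is a $k$-algebra $l$ of degree $\Delta$ with $l\otimes_kk_v\cong E_v$ for all $v\in T$.
\end{lemma}

\begin{proof}
As $k_v$ is infinite, $E_v\cong k_v[t]/(p_v)$ for a monic separable polynomial $p_v$. Every monic polynomial of degree $\Delta$ close enough to $p_v$ defines an isomorphic algebra. This is Krasner's lemma if $v$ is finite, and follows from continuity of roots if $v$ is archimedean. By weak approximation in $k$, there is a monic $p\in k[t]$ of degree $\Delta$ that is this close to each $p_v$. Take $l:=k[t]/(p)$.
\end{proof}

For weak approximation only, we also need the usual continuity property of the Chow group.

\begin{lemma}[{\cite[Lemme 1.8]{Wittenberg}}]\label{lem:continuity}
Let $Y$ be a smooth projective variety over a completion $K$ of a number field, and let $n\in\Z_{>0}$. Then the map $Y(K)\to\CH_0(Y)/n$ is locally constant.
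\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(z_v)_v$ be a family of local 0-cycles of degree $\delta$ orthogonal to $\Br X\{d\}$. Let $n\in\Z_{>0}$ and let $S\subset\Omega_k$ be finite. Enlarge $S$ so that it satisfies the conditions of Section~\ref{sec:control}, with model $\calX$, and so that every $v\notin S$ is unramified in $L$ and satisfies $X(k_v)\neq\emptyset$. The last condition can be met by the Lang--Weil estimates and Hensel's lemma.

\begin{enumerate}
\item \emph{Effective cycles.} Let $h$ be as in Lemma~\ref{lem:effective}. Choose a multiple $m$ of $N$ so large that $\Delta:=\delta+m\deg h$ is positive and that, for each $v\in S$,
\[z_v+mh\sim\sum_iQ_{v,i}\]
for some closed points $Q_{v,i}$ of $X_{k_v}$, with repetitions allowed. Then $E_v:=\prod_ik_v(Q_{v,i})$ is an \'etale $k_v$-algebra of degree $\Delta$.

\item \emph{The field $l$.} Pick a place $v_0\notin S$ and a uniformiser $\varpi$ of $k_{v_0}$, and put $E_{v_0}:=k_{v_0}[t]/(t^\Delta-\varpi)$. Let $l$ be given by Lemma~\ref{lem:Krasner} with $T=S\cup\{v_0\}$. Since $E_{v_0}$ is a totally ramified field extension of $k_{v_0}$, the algebra $l$ is a field and $l/k$ is totally ramified at $v_0$. Since $v_0$ is unramified in $L$, the polynomial $t^\Delta-\varpi$ is still Eisenstein over $L_u$ for a place $u\mid v_0$ of $L$. So $l\otimes_kL_u$ is a field, and hence so is $l\otimes_kL$. Thus $l/k$ is linearly disjoint from $L/k$. As $[l:k]=\Delta\equiv\delta\pmod N$, the hypothesis of the theorem applies to $l$.

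\item \emph{An adelic point over $l$.} For $v\in S$, the isomorphism $\prod_{w\mid v}l_w\cong E_v$ matches each place $w\mid v$ with an index $i$ and identifies $l_w$ with $k_v(Q_{v,i})$. So $Q_{v,i}$ defines a point $x_w\in X(l_w)$, and
\begin{equation}\label{eq:local}
\sum_{w\mid v}\N_{l_w/k_v}(x_w)=\sum_iQ_{v,i}\sim z_v+mh\qquad(v\in S).
\end{equation}
For $w$ above a place $v\notin S$, take any $x_w\in X(k_v)\subset X(l_w)$. As $X$ is proper, $(x_w)_w\in X(\A_l)$.

\item \emph{Orthogonality.} Let $\alpha\in\Br\calX\{d\}$. If $v\notin S$ and $K/k_v$ is finite, then $\alpha$ vanishes at every point of $X(K)=\calX(\calO_K)$, because $\Br\calO_K=0$. Together with \eqref{eq:local}, this gives
\[\sum_{w\in\Omega_l}\inv_w\alpha(x_w)=\sum_{v\in S}\langle z_v+mh,\alpha\rangle_v=\sum_{v\in\Omega_k}\langle z_v+mh,\alpha\rangle_v.\]
The last sum is zero, since $(z_v)_v$ is orthogonal to $\Br X\{d\}$ and $h$ is defined over $k$. By Proposition~\ref{prop:key}, it follows that $(x_w)_w\in X(\A_l)^{\Br X_l\{d\}}$.

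\item \emph{The global 0-cycle.} By hypothesis, there is a point $x\in X(l)$. The 0-cycle
\[z:=\N_{l/k}(x)-mh\]
on $X$ has degree $\delta$, which settles the case of the Hasse principle. In the case of weak approximation, we can take $x$ arbitrarily close to $x_w$ for all $w$ above $S$. By Lemma~\ref{lem:continuity}, we may then assume that $x=x_w$ in $\CH_0(X_{l_w})/n$ for these $w$. For $v\in S$, \eqref{eq:local} now gives
\[z=\sum_{w\mid v}\N_{l_w/k_v}(x)-mh=\sum_{w\mid v}\N_{l_w/k_v}(x_w)-mh=z_v\]
in $\CH_0(X_{k_v})/n$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BN}]
By Remark~\ref{rem:Pic}, we have $(\Pic\Xbar)[d]=0$. Any integer congruent to $\delta$ modulo $d$ is coprime to $d$. So Theorem~\ref{thm:main} applies with $N=d$ and $L=Fk'$.
\end{proof}

\begin{remark}
In the uniform version \cite[Theorem 5.7]{BN}, both $\delta$ and $[l:k]$ are required to be coprime to an explicit integer depending only on $d$ and $g$. That version follows in the same way, by taking $N$ to be this integer and $L=k$.
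\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:Kummer}]
For every finite extension $l/k$, the variety $X_l$ is a Kummer variety over $l$. By \cite[Theorem 1.7]{CV}, if $X(\A_l)^{\Br X_l\{2\}}$ is non-empty then so is $X(\A_l)^{\Br X_l}$, and then $X(l)\neq\emptyset$ by assumption. In view of Remark~\ref{rem:Pic}, Theorem~\ref{thm:main} applies with $d=2$, $N=1$ and $L=k$.
\end{proof}

\begin{thebibliography}{CTS13}

\bibitem[Bal26]{Bal}
F.~Balestrieri, \emph{Transferring Conjecture (E) to symmetric powers and Weil restrictions}, arXiv:2612.43449.

\bibitem[BN18]{BN}
F.~Balestrieri and R.~Newton, \emph{Arithmetic of rational points and zero-cycles on Kummer varieties}, arXiv:1804.05819.

\bibitem[BN21]{BN2}
F.~Balestrieri and R.~Newton, \emph{Arithmetic of rational points and zero-cycles on products of Kummer varieties and K3 surfaces}, Int. Math. Res. Not. IMRN (2021); arXiv:1805.12538.

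\bibitem[CTS13]{CTS}
J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, \emph{Good reduction of the Brauer--Manin obstruction}, Trans. Amer. Math. Soc. \textbf{365} (2013); arXiv:1009.0247.

\bibitem[CV18]{CV}
B.~Creutz and B.~Viray, \emph{Degree and the Brauer--Manin obstruction}, with an appendix by A.~N.~Skorobogatov, Algebra Number Theory \textbf{12} (2018).

\bibitem[Ier21]{Ier1}
E.~Ieronymou, \emph{The Brauer--Manin obstruction for zero-cycles on K3 surfaces}, Int. Math. Res. Not. IMRN (2021); arXiv:1804.03908.

\bibitem[Ier22]{Ier2}
E.~Ieronymou, \emph{Applications of the fibration method for zero-cycles to the Brauer--Manin obstruction to the existence of zero-cycles on certain varieties}, arXiv:2201.01178.

\bibitem[Lia13]{Liang}
Y.~Liang, \emph{Arithmetic of 0-cycles on varieties defined over number fields}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013); arXiv:1107.1634.

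\bibitem[Man71]{Manin}
Yu.~I.~Manin, \emph{Le groupe de Brauer--Grothendieck en g\'eom\'etrie diophantienne}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 1, Gauthier-Villars, 1971.

\bibitem[Mil80]{MilneEC}
J.~S.~Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[Mil06]{MilneADT}
J.~S.~Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem[SZ17]{SZ}
A.~N.~Skorobogatov and Yu.~G.~Zarhin, \emph{Kummer varieties and their Brauer groups}, Pure Appl. Math. Q. \textbf{13} (2017); arXiv:1612.05993.

\bibitem[Wit12]{Wittenberg}
O.~Wittenberg, \emph{Z\'ero-cycles sur les fibrations au-dessus d'une courbe de genre quelconque}, Duke Math. J. \textbf{161} (2012); arXiv:1010.1883.

\end{thebibliography}

\end{document}
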